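\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mn}{\mathcal{M}_{nn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\heat}{\mathcal{H}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Definition}{Definition}

\title{Cutoff for $k$-Class Biased Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nearest-neighbor chain on permutations of $n$ elements that are split into $k$ ordered classes. Neighbors from one class are ordered by a fair coin, and neighbors from two classes by a biased coin that depends on those classes. Miracle and Streib proved a mixing bound of $O(n^{2k+6}\log k)$ when the biases are weakly monotone and bounded away from zero.

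We find the exact asymptotics of the mixing time, and we need no monotonicity. If the biases are bounded away from zero, $k$ is constant and the largest class has $m$ elements, then the mixing time is $\pi^{-2}nm^2\ln n+O(n^3)$ and the distance to stationarity follows an explicit Gaussian profile. For arbitrary $k$ we prove cutoff, at an explicit time, whenever $m^2\ln m\gg n$.

The biases may also tend to zero. For classes of linear size, the same cutoff and profile hold as soon as the biases exceed $\mathrm{polylog}(n)/n$. This range is optimal up to the polylogarithmic factor: four classes of linear size with minimum bias $1/(10n)$ can need exponential time to mix.
\end{abstract}

\section{Introduction}

One of the simplest ways to shuffle $n$ elements is to pick two neighbors at random, order them by a coin flip, and repeat. For a fair coin, Wilson~\cite{wilson} showed that this chain $\mn$ mixes in $\Theta(n^3\log n)$ steps. Lacoin~\cite{lacoin} later proved that it has \emph{cutoff}: the distance to stationarity falls from near $1$ to near $0$ at time $(1+o(1))\pi^{-2}n^3\ln n$.

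In the biased chain, neighbors $i$ and $j$ end up in the order $(i,j)$ with probability $p_{i,j}$, where $p_{i,j}\ge 1/2$ for $i<j$. When all these probabilities equal one constant $p>1/2$, Benjamini et al.~\cite{BBHM} obtained a mixing time of $\Theta(n^2)$, and Labb\'e and Lacoin~\cite{LL} proved cutoff. In general the mixing time can be exponential, as Bhakta et al.~\cite{bmrs} discovered. Fill~\cite{fill} conjectured that a monotonicity condition on the $p_{i,j}$ prevents this.

Much of the work on that conjecture concerns \emph{$k$-classes}, which come from self-organizing lists with $k$ distinct request frequencies. Here $p_{i,j}$ is determined by the classes of $i$ and $j$, and equals $1/2$ inside a class. The $k$-class is \emph{bounded} if the remaining probabilities stay away from $1/2$. After the work of Haddadan and Winkler~\cite{HW} on three classes, Miracle and Streib~\cite{MS} proved that every weakly monotone bounded $k$-class mixes in $O(n^{2k+6}\log k)$ steps. Miracle, Streib and Streib~\cite{MSS} made the exponent independent of $k$ when each class has at least $C\log n$ elements.

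Two recent papers go further. Greaves and Zhu~\cite{GZ} proved Fill's spectral gap conjecture, so every monotone chain has gap $\Omega(n^{-3})$. Gheissari, Lee and Vigoda~\cite{GLV} proved a mixing time of $\Theta(n^2)$ without monotonicity, provided that \emph{all} the $p_{i,j}$ with $i<j$ stay away from $1/2$. Their theorem covers the motion of the classes, but not the order of the elements inside them, which is usually far slower to mix. None of these papers gives the leading constant, or cutoff, for a fixed number $k\ge2$ of classes.

\textbf{\underline{Our Main Result}. }Let the classes have sizes $c_1,\dots,c_k$, and let $m$ be the largest size. Define $S$ and $T$ by
\begin{equation}\label{eq:S}
S(t)=\sum_{a=1}^k c_a\,e^{-\pi^2t/c_a^2},\qquad S(T)=1 .
\end{equation}
We show that every bounded $k$-class, monotone or not and for any $k$, has mixing time
\[
nT+O(n^2+nm^2\log\log n).
\]
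The main term does not depend on the biases. It dominates the error as soon as $m^2\log m\gg n$, and then the chain has cutoff. If $m\ge\sqrt n\,\mathrm{polylog}(n)$, we find the distance to stationarity at every time: after $t$ steps it is $\erf\sqrt{S(t/n)/8}+o(1)$. For constant $k$, the bound $O(n^{2k+6})$ of~\cite{MS} is thus replaced by the formula $\pi^{-2}nm^2\ln n+O(n^3)$. When $m^2\log m=O(n)$ we obtain only the bound $O(n^2)$, and we make no claim about cutoff.

\textbf{\underline{Vanishing Bias}. }Boundedness can be dropped when the classes are large. If the minimum bias is $b$, it is enough that every class has $\mathrm{polylog}(n)/b$ elements; the error term $n^2$ then becomes $n^2/b$. A four-class example shows that $\Omega(1/b)$ elements per class do not suffice even for polynomial mixing. We do not settle the polylogarithmic range in between.

\textbf{\underline{Techniques}. }An exponential potential, of the kind used by Greenberg, Pascoe and Randall~\cite{GPR}, shows that the classes soon separate, except in thin layers. A similar localization is the first step of~\cite{GLV}. Each class then performs a fair shuffle which its neighbors keep interrupting at both ends. We bound the entropy of this shuffle by exposing one element at a time, an approach that goes back to Morris~\cite{morris}. We expose whole trajectories in a random order, as Defant~\cite{defant} does to prove cutoff for the fair shuffle on a cycle.

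Our main step is to show that, given the exposed trajectories, the rank of one element among the hidden ones has a transition matrix close to the heat kernel. This matrix is a product of local averages, so its rows and columns are unimodal. Unimodality turns a weak martingale estimate, which the layers hardly affect, into an estimate in Hilbert--Schmidt norm. The resulting entropy bound has the exact constant. It forces the law of the chain to be close to an exponential tilt of the stationary law, the description that Lacoin~\cite{lacoinprofile} found for exclusion on the circle.

\section{The Markov Chain $\mn$ and $k$-Classes}\label{sec:prelim}

We write $\sigma(x)$ for the element in position $x$ of a permutation $\sigma$ of $[n]$. Fix probabilities $p_{i,j}=1-p_{j,i}\in[0,1]$.

\vspace{.1in}
\noindent{\bf The Nearest Neighbor Markov chain $\mn$}

\vspace{.05in}
\noindent{\tt One step from the permutation $\sigma$:}
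\begin{itemize}
\item Pick $x\in\{1,\dots,n-1\}$ uniformly.
\item Swap $\sigma(x)$ and $\sigma(x+1)$ with probability $p_{\sigma(x+1),\sigma(x)}$, and otherwise stay at $\sigma$.
\end{itemize}

\begin{Definition}
Let $0=n_0<n_1<\dots<n_k=n$ with $k\ge2$, and put $C_a=\{n_{a-1}+1,\dots,n_a\}$ and $c_a=|C_a|$. The probabilities form a \emph{$k$-class} if $p_{i,j}$ depends only on the classes containing $i$ and $j$, equals $1/2$ within a class, and exceeds $1/2$ when $i<j$ lie in different classes. The \emph{minimum bias} $b$ is the smallest of $1$ and the numbers $\ln(p_{i,j}/p_{j,i})$ for such pairs $i<j$.
\end{Definition}

The unique stationary distribution is $\mu(\sigma)\propto\prod_{x<y}p_{\sigma(x),\sigma(y)}$. Let $P$ be the transition matrix and $d(t)=\max_\sigma\|P^t(\sigma,\cdot)-\mu\|_{tv}$. The mixing time is $\tau(\epsilon)=\min\{t:d(t)\le\epsilon\}$. With $m=\max_ac_a$, the quantities in~\eqref{eq:S} satisfy
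\begin{equation}\label{eq:T}
\frac{m^2\ln m}{\pi^2}\le T\le\frac{m^2\ln n}{\pi^2},\qquad S(t+u)\le e^{-\pi^2u/m^2}S(t)\quad(u\ge0).
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Consider a sequence of $k$-classes with $n\to\infty$, where $k$ may depend on $n$. Assume that either
\begin{itemize}
\item[(A)] $b\ge b_0$ for a constant $b_0>0$, or
\item[(B)] $b\,c_a\ge(\ln n)^{C_0}$ for every class $C_a$.
\end{itemize}
Then for each $\epsilon\in(0,1)$ and all large $n$,
\begin{equation}\label{eq:main}
nT-C\,(n^2+nm^2)\;\le\;\tau(\epsilon)\;\le\;nT+C\,(n^2/b+nm^2\ln\ln n),
\end{equation}
where $C$ depends only on $\epsilon$ and, in case (A), on $b_0$. If in addition $m^2\ge(n/b)(\ln n)^{C_0}$, then
\begin{equation}\label{eq:profile}
\sup_{t\ge0}\Big|\,d(t)-\erf\sqrt{S(t/n)/8}\,\Big|\longrightarrow0 .
\end{equation}
\end{theorem}

Case (A) is the bounded case of~\cite{MS}. The proof gives $C_0=700$, which we have not tried to reduce. The next statement follows from the theorem and~\eqref{eq:T}.

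\begin{Corollary}\label{cor}
Under (A) or (B), if $b\,m^2\ln m/n\to\infty$ then $\tau(\epsilon)\sim nT$ for every $\epsilon\in(0,1)$. Moreover,
\[
\tau(\epsilon)=\pi^{-2}\,nm^2\ln n+O(n^3)
\]
if $k$ is constant and (A) holds, and also if all classes have size $\Omega(n)$ and $b\ge(\ln n)^{C_0+1}/n$.
\end{Corollary}

For example, a bounded $k$-class with equal class sizes has cutoff at $n^3\ln n/(\pi^2k^2)$ whenever $k=o(\sqrt{n\ln n})$.

Outside Section~\ref{sec:slow} we assume (A) or (B), so $b\ge(\ln n)/n$ for large $n$. We measure time in \emph{rounds} of $n-1$ steps, and we consider only the first $n^3$ rounds. Put
\[
R=\lceil\ln^3n\rceil,\qquad L=\lceil R/b\rceil .
\]
A class is \emph{large} if it has at least $LR^{52}$ elements. Under (B) every class is large.

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$, uniformly in all parameters. We may intersect polynomially many such events. By Markov's inequality, the conditional probability of such an event, given any $\sigma$-field, is w.o.p.\ at least $1-n^{-100}$. When a random walk or martingale estimate uses a property that holds w.o.p.\ at all times, it is applied up to the first time that the property fails.

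\section{$k$-Particle Processes Separate and Mix Rapidly}\label{sec:word}

The \emph{word} of $\sigma$ is obtained by replacing each element with the index of its class. The word is itself a Markov chain, called the $k$-particle process. Under $\mu$, the orders inside the classes are uniform, and independent of each other and of the word.

For $1\le a<k$ and $0\le x\le n$, define the height
\[
g_a(x)=\#\{y\le x:\sigma(y)>n_a\}+\#\{y>x:\sigma(y)\le n_a\}.
\]
Consecutive heights differ by $1$. The number $g_a(x)-|x-n_a|$ is even and nonnegative, and it vanishes at $x=0$ and $x=n$. With $z=e^{b/2}$, let
\[
W_a=\sum_{x=1}^{n-1}\big(z^{g_a(x)}-z^{|x-n_a|}\big),\qquad W_0=W_k=0 .
\]
Call $\sigma$ \emph{settled} if $W_a\le n^4$ for all $a$; the identity is an example. Call $\sigma$ \emph{separated} if, for every $a$, the elements at most $n_a$ lie in positions at most $n_a+L$, and the elements greater than $n_a$ lie in positions greater than $n_a-L$.

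\begin{Lemma}\label{separate}
From any start, the chain is settled after $t_0=O(n/b)$ rounds with probability $1-O(1/n)$. From a settled start, w.o.p.\ at all times we have $\max_aW_a\le\exp(\ln^{3/2}n)$ and the chain is separated.
\end{Lemma}

\begin{proof}
A step at position $x$ changes only $g_a(x)$. We claim that afterwards
\[
\E\,z^{g_a(x)}\le\frac{z^{g_a(x-1)}+z^{g_a(x+1)}}{z+z^{-1}} .
\]
If the two neighboring heights differ, then $g_a(x)$ cannot move and equality holds. If both equal $u$, then $g_a(x)$ becomes $u-1$ with probability at least $z/(z+z^{-1})$, and becomes $u+1$ otherwise. This proves the claim.

The function $z^{|x-n_a|}$ satisfies the same relation with equality, except at $x=n_a$, where the right side is larger by at most $1$. Put $\rho=1-2/(z+z^{-1})\ge b^2/10$. Summing over $x$, the expected value of $W_a$ after one step is at most $(1-\frac{\rho}{n-1})W_a+\frac1{n-1}$. So after $t$ rounds,
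\begin{equation}\label{eq:drift}
\E\,W_a(t)\le e^{-\rho t}W_a(0)+10/b^2 .
\end{equation}
Since $W_a\le nz^n$ always, $\E W_a=O(n^2)$ after $t_0=\lceil(nb/2+\ln n)/\rho\rceil=O(n/b)$ rounds. Markov's inequality and a union bound over $a$ give the first statement. From a settled start, $\E W_a\le2n^4$ at all times, which gives the bound on $W_a$. Finally, a permutation that is not separated has $g_a(x)\ge|x-n_a|+2$ for some $a$ and some $x=n_a\pm L$. Then $W_a\ge(z^2-1)z^L\ge be^{R/2}$, which exceeds that bound.
\end{proof}

For bounded $k$-classes, the mixing of the word follows from a theorem of Gheissari, Lee and Vigoda.

\begin{theorem}[{\cite[Theorem 1.1]{GLV}}]\label{glv}
For each $\gamma>1$ there is $C(\gamma)$ such that the following holds for each $\epsilon>0$ and all large $n$. If $p_{i,j}/p_{j,i}\ge\gamma$ for all $i<j$, then $\tau(\epsilon)\le C(\gamma)n^2$.
\end{theorem}

\begin{Lemma}\label{word}
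After $O(n/b)$ rounds from any start, the law of the word is within total variation distance $o(1)$ of its stationary law.
\end{Lemma}

\begin{proof}
Under (A), give every pair $i<j$ inside a class the ratio $p_{i,j}/p_{j,i}=e^{b_0}$. This does not change the $k$-particle process, and Theorem~\ref{glv} applies to the new chain.

Under (B), run two copies for $t_0$ rounds, so that both are settled with probability $1-o(1)$. From then on, use the same position and the same uniform variable $U\in[0,1]$ in both, putting the smaller class first when $U$ is below the relevant probability. Fix $a$, let $p$ be the probability attached to classes $a$ and $a+1$, and let $q=1-p$. In a separated permutation, two neighbors whose values lie on opposite sides of $n_a+\frac12$ belong to these two classes, because all classes have more than $2L$ elements. So w.o.p.\ $g_a$ agrees at all times, in both copies, with an exclusion process that has the single parameter $p$.

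We couple these exclusion processes as in~\cite{GPR}. Let $y=\min(\sqrt{p/q},3)$, so that $\ln y\ge b/2$. If two height functions differ only at $x$, where they equal $u-1$ and $u+1$, join them by an edge of length $y^u\ge1$. A step at $x$ makes them equal. A step at $x+1$ can move only one of them. Depending on the height at $x+2$, it adds length $y^{u-1}$ with probability $p$, or length $y^{u+1}$ with probability $q$. The same holds at $x-1$, and other steps add nothing. By path coupling~\cite{BD}, the expected path distance contracts at rate
\[
1-2\max(p/y,\,qy)=\Omega(\ln^2y)
\]
per round. The diameter is at most $n^2y^n$. Hence after $O(n/\ln y+\ln n/\ln^2y)=O(n/b)$ rounds, the two height functions agree with probability at least $1-n^{-2}$. A union bound over $a$ finishes the proof, since the heights determine the word.
\end{proof}

\section{Ranks Inside a Class Follow the Heat Kernel}\label{sec:class}

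In this section the chain starts from a fixed settled permutation. Fix a class $C=C_a$ of size $c$, and a set $H\subseteq C$ of size $h$. The \emph{$H$-rank} of an element of $H$ is its place among the elements of $H$, counted from the left. When a step picks two neighbors with $H$-ranks $i$ and $i+1$, we say that these elements \emph{meet} and that \emph{bond} $i$ of $H$ is \emph{updated}, whether or not they swap.

Let $\F_H$ be generated by $H$, the chosen positions, and the trajectory of the chain with the elements of $H$ made indistinguishable. Let $\G\subseteq\F_H$ be generated by the chosen positions and the trajectory of the word. The updates of $H$ are determined by $\F_H$. Since $p_{i,j}$ depends only on classes, the coins used at these updates are still fair and independent given $\F_H$. Thus, over any time interval, the conditional transition matrix of an $H$-rank is a product
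\[
K^H=A_{i_1}A_{i_2}\cdots,
\]
where $i_1,i_2,\dots$ are the updated bonds and $A_i$ replaces coordinates $i$ and $i+1$ of a vector by their average. This matrix is doubly stochastic. In the same way, given $\G$, the orders inside different classes evolve independently, and a $C$-rank has transition matrix $K^C$.

A \emph{sweep} is a block of consecutive updates that contains every bond. We defer the proofs of the next two lemmas to the appendix.

\begin{Lemma}\label{average}
Fix a sequence of updates on $h$ ranks, and let $K$ be its matrix.
\begin{itemize}
\item[(a)] Each row and each column of $K$ is unimodal.
\item[(b)] If there are $2s$ disjoint sweeps, then $K(i,j)\le\max(2/h,\sqrt{8/s})$ and $|K(i,j)-1/h|\le e^{-s/(2h^2)}$.
\item[(c)] Let $G$ be the probability that the elements starting at ranks $i\neq j$ never meet. Then $G\le\|K(i,\cdot)-K(j,\cdot)\|_1\le2G$.
\end{itemize}
\end{Lemma}

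\begin{Lemma}\label{small}
Under (A), w.o.p.\ every $R$ consecutive rounds contain a sweep of $C$.
\end{Lemma}

\subsection{One Diffusive Time Interval.}

Here $C$ is large, $R^{52}\le h\le c$, and $H$ is a uniformly random $h$-subset of $C$, independent of the chain. Put $\eta=R^{-25}$. For $e\in C$, let $x_e$ be the position of $e$ minus $n_{a-1}$. For $e\in H$, let $r_e$ be its $H$-rank. The \emph{bulk} is the range $L<x\le c-L$. In a separated permutation the bulk holds only elements of $C$, and for these $x_e$ equals the $C$-rank. For the other elements of $C$, the two differ by at most $2L$.

At each step, the $C$-ranks of the elements of $H$ form a uniform $h$-subset of $[c]$. By Hoeffding's inequality for sampling without replacement~\cite{hoeffding63}, the number of them in $[1,y]$ is within $R\sqrt h\le\eta h$ of $hy/c$, except with probability $2e^{-2R^2}$. They miss a given interval of length $\lfloor Rc/h\rfloor$ with probability at most $e^{1-R}$. So w.o.p., at all times, the chain is separated,
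\begin{equation}\label{eq:rank}
|x_e/c-r_e/h|\le2\eta\quad\text{for all }e\in H,
\end{equation}
and consecutive elements of $H$ differ in $C$-rank by at most $Rc/h$.

Fix a time interval of $uc^2$ rounds, where $1\le u\le2$, and let $K=K^H$ be its matrix.

\begin{Lemma}\label{sup}
W.o.p., $K(i,j)\le R^5/h$ for all $i,j$.
\end{Lemma}

\begin{proof}
Let $w=c/R$. Cut the interval into $\Theta(R^2)$ \emph{periods} of $\lceil w^2\rceil$ rounds, ignoring any remainder. Call an $H$-rank \emph{central} if it lies in $[h/R,\,h-h/R]$.

We first show that w.o.p.\ each element of $H$ is central throughout some period. While $x_e\le c/2$, no neighbor of $e$ belongs to a larger class. So in each step $e$ moves right with probability at least $\frac1{2(n-1)}$, and left with probability at most $\frac1{2(n-1)}$. Thus $x_e$ dominates a lazy simple random walk with variance $1$ per round. The mirror statement holds for $x_e\ge c/2$, and in the interior of the bulk $x_e$ is exactly such a walk. Recall that $-L<x_e\le c+L$ and $L\le w$. Given the past, $x_e$ therefore has probability $\Omega(1)$ to reach $[3w,c-3w]$ during one period and then stay in $[2w,c-2w]$ until the next period ends. In that case it is central throughout the second period, by~\eqref{eq:rank}. All these trials fail with probability $e^{-\Omega(R^2)}$.

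Next consider two central ranks $i$ and $i+1$. By~\eqref{eq:rank} the elements holding them lie in the interior of the bulk, at some distance $D\le Rc/h$. In one step $D$ grows with probability at most $\frac1{n-1}$. If $D\ge2$, it shrinks with probability $\frac1{n-1}$. If $D=1$, bond $i$ is updated with that probability. So the wait for an update is dominated by the time a lazy simple random walk needs to get from $\lceil Rc/h\rceil$ to $0$. This is $O(R^2c^2/h^2)$ rounds with probability at least $1/2$. Repeating $\Omega(R)$ times, w.o.p.\ each central bond is updated in every $\lceil R^3c^2/h^2\rceil$ consecutive rounds. Each period then contains $\Omega(h^2/R^5)$ disjoint sweeps of the central ranks.

For a given period, let $K^\circ(i,j)$ be the probability, given $\F_H$, of moving from $i$ to $j$ while staying central. Deleting all updates that involve a non-central rank can only increase this probability. Hence $K^\circ(i,j)=O(R^{5/2}/h)$ by Lemma~\ref{average}(b). Multiplying $K^\circ$ on both sides by doubly stochastic matrices preserves this bound. Summing over periods, the paths that are central throughout some period contribute $O(R^{9/2}/h)$ to $K(i,j)$. By the first step, the other paths w.o.p.\ contribute at most $n^{-100}$.
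\end{proof}

We identify $K$ with the kernel $\kappa(x,y)=hK(\lceil hx\rceil,\lceil hy\rceil)$ on $(0,1]^2$. Products of matrices become compositions of integral operators on $L^2(0,1)$. The Hilbert--Schmidt norm $\|\cdot\|_\HS$ is the $L^2$ norm of the kernel. Define
\[
\phi_l(x)=\sqrt2\cos(l\pi x),\qquad \heat_u(x,y)=\sum_{l\ge1}e^{-\pi^2l^2u/2}\phi_l(x)\phi_l(y).
\]

\begin{Lemma}\label{heat}
W.o.p., $\|\kappa-1-\heat_u\|_\HS=O(1/R)$.
\end{Lemma}

\begin{proof}
Since $K$ is doubly stochastic, $\kappa-1$ has an orthonormal expansion in the functions $\phi_j(x)\phi_l(y)$ with $j,l\ge1$. Call the coefficients $\kappa_{jl}$, and let $J=R^{12}$.

\textbf{High frequencies.} By Lemmas~\ref{average}(a) and~\ref{sup}, each function $\kappa(x,\cdot)$ has total variation at most $2R^5$. Integration by parts gives $\int\kappa(x,y)\phi_l(y)\,dy=O(R^5/l)$ for every $x$. Therefore
\[
\sum_{l>J}\sum_{j\geq 1}\kappa_{jl}^2=O(R^{10}/J)=O(R^{-2}).
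\]
Using columns, the same holds with $j$ and $l$ exchanged. The corresponding sums for $\heat_u$ are also $O(R^{-2})$.

\textbf{Low frequencies.} Fix $j,l\le J$. Let $r_e$ and $r_e'$ be the $H$-ranks of $e$ at the start and the end of the interval. Then
\begin{equation}\label{eq:coeff}
\kappa_{jl}=\E\Big[\frac1h\sum_{e\in H}\phi_j(r_e/h)\,\phi_l(r_e'/h)\;\Big|\;\F_H\Big]+O(J/h).
\end{equation}
For $x$ in the bulk put $\psi(x)=\phi_l\big(\frac{x-L-1/2}{c-2L}\big)$. Extend it by $\psi(x)=\psi(L+1)$ for $x\le L$ and $\psi(x)=\psi(c-L)$ for $x>c-L$. Let
\[
\beta=\frac1{n-1}\Big(1-\cos\frac{l\pi}{c-2L}\Big).
\]
If $x_e$ is in the bulk, the expected change of $\psi(x_e)$ in one step is $-\beta\psi(x_e)$. If it is not, $\psi(x_e)$ cannot change in one step. Neither statement depends on the biases.

Consider $Y=\sum_{e\in H}\phi_j(r_e/h)\psi(x_e)$, where the $r_e$ keep their values from the start of the interval. By~\eqref{eq:rank}, only $O(\eta h)$ elements of $H$ lie outside the bulk. Over the $M=(n-1)uc^2$ steps of the interval we thus have
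\[
Y_{i+1}=(1-\beta)Y_i+O(\beta\eta h)+\xi_{i+1},
\]
where the $\xi_i$ are martingale differences. A step changes $Y$ by $O(l/c)$, and does so with probability at most $2h/(n-1)$. So $|\xi_i|=O(l/c)$, and the conditional variances add up to $O(hl^2)$.

Freedman's inequality~\cite{freedman} says that a martingale with increments at most $\alpha$ and total conditional variance at most $V$ deviates by $y$ with probability at most $2e^{-y^2/(2V+2\alpha y)}$. Hence w.o.p.\ $|\sum_i(1-\beta)^{M-i}\xi_i|\le lR\sqrt h\le J\eta h$, and so
\[
Y_M/h=(1-\beta)^M\,Y_0/h+O(J\eta).
\]
Here $(1-\beta)^M=\exp\big(-(1+O(\eta))\pi^2l^2u/2\big)=e^{-\pi^2l^2u/2}+O(\eta)$. By~\eqref{eq:rank}, $Y_0/h$ is within $O(J\eta)$ of $\int\phi_j\phi_l=\mathbf 1_{j=l}$. For the same reason, $Y_M/h$ is within $O(J\eta)$ of the average inside~\eqref{eq:coeff}. That average is always at most $2$ in absolute value, so w.o.p.
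\[
\kappa_{jl}=e^{-\pi^2l^2u/2}\,\mathbf 1_{j=l}+O(J\eta).
\]
The squared errors over all $j,l\le J$ add up to $O(J^4\eta^2)=O(R^{-2})$.
\end{proof}

\subsection{From One Element to the Whole Class.}

Now run the chain for $t$ rounds, where $t$ is an integer with
\begin{equation}\label{eq:range}
\max\big(n,\tfrac1{40}m^2\ln n\big)\le t\le n^3 .
\end{equation}
Put $\theta_a=e^{-\pi^2t/(2c_a^2)}$, so that $\theta_a\le n^{-1/10}$ and $S(t)=\sum_ac_a\theta_a^2$. Let $\omega_a$ be the permutation of $[c_a]$ that sends the initial $C_a$-rank of each element to its final one, and let $U_a$ be the uniform law on these permutations. Writing $D(\cdot\|\cdot)$ for relative entropy, define
\[
D_a=\E\,D\big(\mathrm{Law}(\omega_a\mid\G)\,\big\|\,U_a\big).
\]
We also use a statistic of the type introduced by Wilson~\cite{wilson}. Let $f_a(i)$ be the average of $\phi_1$ on $(\frac{i-1}{c_a},\frac i{c_a}]$, and put $\Phi_a=\sum_if_a(i)f_a(\omega_a(i))$.

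\begin{Lemma}\label{entropy}
Uniformly over classes, settled starts and $t$ in the range~\eqref{eq:range},
\[
D_a\le\big(\tfrac12+o(1)\big)c_a\theta_a^2+R^{110}\theta_a+n^{-10},
\]
and w.o.p.\ $\E[\Phi_a\mid\G]=(1+o(1))c_a\theta_a+O(n^{-10})$.
\end{Lemma}

\begin{proof}
We drop the index $a$ from $C$, $c$ and $\theta$. All matrices $K^H$ now refer to the whole $t$ rounds. List the elements of $C$ in an independent uniformly random order, and apply the chain rule for relative entropy to their final ranks. Suppose that the set $H$ of the last $h$ elements remains. The final ranks of the earlier elements are $\F_H$-measurable, and the next element is uniform in $H$. By convexity, conditioning on all of $\F_H$ can only increase its expected relative entropy. Therefore
\begin{equation}\label{eq:chain}
D_a\le\sum_{h=1}^c\delta_h,\qquad \delta_h=\E\,\frac1h\sum_{i,j}K^H(i,j)\ln\big(hK^H(i,j)\big),
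\end{equation}
where $H$ is a uniform $h$-subset of $C$.

We start with a crude bound that holds for all $h$. Let $\Delta=\max_{i,j}|cK^C(i,j)-1|$. By Lemma~\ref{average}(c) for $C$, two given elements fail to meet with probability at most $2\E\Delta$. Relative entropy is at most $\chi^2$-divergence, so the relative entropy of row $i$ of $K^H$ is at most
\[
h\,\|K^H(i,\cdot)-1/h\|_1\le\sum_j\|K^H(i,\cdot)-K^H(j,\cdot)\|_1 .
\]
Applying Lemma~\ref{average}(c) to $H$ and taking expectations gives
\begin{equation}\label{eq:crude}
\delta_h\le4h\,\E\Delta .
\end{equation}

If $C$ is not large, then (A) holds and $c$ is polylogarithmic in $n$. Since $t\ge n$, Lemmas~\ref{small} and~\ref{average}(b) give $\Delta\le n^{-40}$ w.o.p. We also have $\theta\le n^{-40}$, and both claims follow.

Suppose that $C$ is large and $h\ge R^{52}$. Split the $t$ rounds into $N=\lfloor t/c^2\rfloor\ge2$ intervals of lengths $u_ic^2$ with $1\le u_i\le2$. Let $\kappa_i$ be their kernels, and let $\kappa$ be the kernel of $K^H$. Then $\kappa-1$ is the composition of the operators $\kappa_i-1$. The operator norm of $\heat_{u_i}$ is $e^{-\pi^2u_i/2}\ge e^{-\pi^2}$, and the product of these norms is $\theta$. Expanding the composition and using Lemma~\ref{heat}, w.o.p.
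\begin{equation}\label{eq:HS}
\|\kappa-1-\heat_{t/c^2}\|_\HS\le\theta\big((1+O(1/R))^N-1\big)\le o(\theta)+n^{-40}.
\end{equation}
For the last inequality, note that $N/R=o(1)$ if $N\le10\ln n$, while otherwise $\theta(1+O(1/R))^N\le e^{-4N}\le n^{-40}$.

By Lemma~\ref{sup}, the functions $\kappa_1(x,\cdot)-1$ and $\kappa_N(\cdot,y)-1$ have squared $L^2$ norm at most $R^5$. Bounding the middle factors by their operator norms gives
\begin{equation}\label{eq:supnorm}
\sup|\kappa-1|=O\big(R^5(\theta+n^{-40})\big)=o(1).
\end{equation}
Now $\delta_h=\E\iint(\kappa\ln\kappa-\kappa+1)$. By~\eqref{eq:supnorm} the integrand is w.o.p.\ at most $(\frac12+o(1))(\kappa-1)^2$, and the integral is always at most $\ln h$. Since $\|\heat_{t/c^2}\|_\HS^2=\sum_{l\ge1}\theta^{2l^2}=(1+o(1))\theta^2$, the estimate~\eqref{eq:HS} gives
\[
\delta_h\le\big(\tfrac12+o(1)\big)\theta^2+n^{-30}\qquad(R^{52}\le h\le c).
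\]
For smaller $h$ we use~\eqref{eq:crude}, with $\Delta$ bounded by the case $H=C$ of~\eqref{eq:supnorm}. These terms add up to $O(R^{109}(\theta+n^{-40}))$. With~\eqref{eq:chain}, this proves the first claim.

For $H=C$ we have $\E[\Phi_a\mid\G]=c\iint\phi_1(x)\kappa(x,y)\phi_1(y)\,dx\,dy$, so the second claim follows from~\eqref{eq:HS}.
\end{proof}

\section{$\mn$ Has Cutoff for $k$-Class Permutations}\label{sec:cutoff}

We now prove Theorem~\ref{main}. Write $\omega=(\omega_1,\dots,\omega_k)$, $U=\prod_aU_a$ and $\Phi=\sum_a\theta_a\Phi_a$. For a fixed start, the current permutation corresponds bijectively to the pair consisting of its word and $\omega$. Under this bijection, $\mu$ is the product of the stationary law of the word and $U$.

Let $t$ satisfy~\eqref{eq:range}, and write $S=S(t)$. Classes with $c_a<m/10$ have $\theta_a\le n^{-12}$. The other classes satisfy $\sum1/c_a\le100n/m^2$. By Cauchy--Schwarz, $\sum_a\theta_a\le10\sqrt{nS}/m+n^{-11}$. The $\omega_a$ are independent given $\G$, so from any settled start Lemma~\ref{entropy} gives
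\begin{align}
\E\,D\big(\mathrm{Law}(\omega\mid\G)\,\|\,U\big)&\le\big(\tfrac12+o(1)\big)S+10R^{110}\sqrt{nS}/m+o(1),\label{eq:total}\\
\E[\Phi\mid\G]&=(1+o(1))S+o(1)\quad\text{w.o.p.}\label{eq:mean}
\end{align}
In converting rounds to steps we may replace $(n-1)T$ by $nT$, since $T=o(nm^2)$.

\subsection{The Upper Bound.}

Let $t=\lceil T+C_1(n/b+m^2\ln\ln n)\rceil$ for a large constant $C_1$. This satisfies~\eqref{eq:range}: if $m\ge n^{1/3}$ then $T\ge m^2\ln n/30$, and otherwise $n\ge m^2\ln n$. By~\eqref{eq:T}, $S\le e^{-n/m^2}(\ln n)^{-C_1}$. Hence $nS/m^2\le(\ln n)^{-C_1}$, and the right side of~\eqref{eq:total} is $o(1)$.

The word is $\G$-measurable. By Pinsker's inequality, the joint law of the word and $\omega$ is therefore within $o(1)$ of the product of the law of the word and $U$. By Lemma~\ref{word}, that product is within $o(1)$ of $\mu$. An arbitrary start costs $t_0=O(n/b)$ further rounds, by Lemma~\ref{separate}. This proves the upper bound in~\eqref{eq:main}.

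\subsection{The Lower Bound.}

We first claim that $\Var(\Phi_a\mid\G)\le16c_a$. Mark the elements of $C_a$ whose initial rank is at most $y$, and let $v_i$ be the probability, given $\G$, that rank $i$ is marked. Two distinct ranks $i,j$ are both marked with conditional probability at most $v_iv_j$. This is the usual negative correlation of symmetric exclusion~\cite{liggett}, and it follows by induction on updates. An update of the pair $\{i,j\}$ leaves the first quantity unchanged and does not decrease $v_iv_j$. An update that involves just one of $i,j$ averages two such inequalities.

So $X_{y,y'}=\#\{i\le y:\omega_a(i)\le y'\}$ has conditional variance at most $c_a/4$. Put $w_y=f_a(y)-f_a(y+1)\ge0$ for $1\le y<c_a$. Then $\Phi_a$ equals $\sum_{y,y'}w_yw_{y'}X_{y,y'}$ plus a constant, and $\sum_yw_y\le2\sqrt2$. The claim follows from the triangle inequality in $L^2$. By independence, $\Var(\Phi\mid\G)\le16S$.

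Under $U_a$, the statistic $\Phi_a$ vanishes if $c_a=1$. Otherwise it has mean $0$ and variance $(\sum_if_a(i)^2)^2/(c_a-1)\le2c_a$. So under $U$, $\Phi$ has mean $0$ and variance at most $2S$.

Let $t=\lfloor T-C_2m^2\rfloor$ for a large constant $C_2$. If $t<n$, the lower bound in~\eqref{eq:main} is trivial. Otherwise $m\ge n^{1/3}$ by~\eqref{eq:T}, so $t$ satisfies~\eqref{eq:range}, and $S\ge e^{\pi^2C_2}$. Start from the identity. By~\eqref{eq:mean} and Chebyshev's inequality, the event $\Phi\ge S/2$ has probability $1-O(1/S)-o(1)$ after $t$ rounds. Under $\mu$ it has probability $O(1/S)$. The distance to $\mu$ thus exceeds $\epsilon$ if $C_2$ is large enough.

\subsection{The Profile.}

Assume that $m^2\ge(n/b)(\ln n)^{700}$. Fix $s\in(0,\infty)$, and choose integers $t$ with $S(t)\to s$. By~\eqref{eq:T} we have $t=T+O(m^2)$, so~\eqref{eq:range} holds and Lemma~\ref{word} applies.

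We begin with the law of $\Phi$ under $U$. The numbers $f_a(i)$ are bounded by $\sqrt2$ and add up to $0$, and their mean square tends to $1$ as $c_a\to\infty$. For such arrays, Hoeffding's combinatorial central limit theorem~\cite{hoeffding51} states that $Z_a=\Phi_a/\sqrt{c_a}$ converges in law to a standard normal variable. A transposition changes $\Phi_a$ by at most $8$, so exposing $\omega_a$ one value at a time gives Azuma's bound $\E_Ue^{vZ_a}\le e^{32v^2}$. Hence the second derivative of $\ln\E_Ue^{vZ_a}$ tends to $1$, uniformly for bounded $v$. As $\E_UZ_a=0$, we get $\ln\E_Ue^{vZ_a}=(1+o(1))v^2/2$, uniformly for bounded $v$.

Apply this to the classes with $c_a\ge m/10$, noting that $\theta_a\sqrt{c_a}$ is bounded. The other classes change $\Phi$ by $O(n^{-11})$. We obtain
\begin{equation}\label{eq:mgf}
\ln\E_U\,e^{v\Phi}\longrightarrow v^2s/2\qquad\text{for every real }v.
\end{equation}

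Let $\nu$ be the law with density $e^\Phi/\E_Ue^\Phi$ with respect to $U$. Our assumption on $m$ makes the middle term of~\eqref{eq:total} tend to $0$. By~\eqref{eq:total}, \eqref{eq:mean} and~\eqref{eq:mgf}, from any settled start,
\begin{align*}
\E\,D\big(\mathrm{Law}(\omega\mid\G)\,\|\,\nu\big)
&=\E\,D\big(\mathrm{Law}(\omega\mid\G)\,\|\,U\big)-\E\,\Phi+\ln\E_Ue^\Phi\\
&\le\frac s2-s+\frac s2+o(1)=o(1).
\end{align*}
By Pinsker's inequality and Lemma~\ref{word}, the law of the chain is within $o(1)$ of the product of the stationary law of the word and $\nu$. Its distance from $\mu$ is therefore $\|\nu-U\|_{tv}+o(1)$. By~\eqref{eq:mgf}, under $U$ the variable $\Phi$ converges in law to $\sqrt sZ$ with $Z$ standard normal. So
\[
\|\nu-U\|_{tv}=\E_U\Big(1-\frac{e^\Phi}{\E_Ue^\Phi}\Big)_+\longrightarrow\E\big(1-e^{\sqrt sZ-s/2}\big)_+=\Pr\Big(|Z|\le\frac{\sqrt s}2\Big)=\erf\sqrt{s/8}.
\]

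Shifting $t$ by $o(m^2)$ rounds does not change the limit of $S(t)$, because only classes with $c_a\ge m/10$ contribute to it. This covers the $t_0=o(m^2)$ rounds needed to settle, so the worst-case distance has the same limit. It also covers the difference between dividing the number of steps by $n-1$ and by $n$. Both functions in~\eqref{eq:profile} are nonincreasing in time, and $\erf\sqrt{s/8}$ takes every value in $(0,1)$. The convergence is therefore uniform, which completes the proof of Theorem~\ref{main}.\qed

\section{Four Classes with Small Bias Can Mix Slowly}\label{sec:slow}

We end by showing that (B) cannot be weakened to $b\,c_a=\Omega(1)$. As in the example of Bhakta et al.~\cite{bmrs}, the obstacle is a loss of entropy. Here four classes are enough to create it.

\begin{theorem}\label{slow}
For all large $n$ divisible by $6$, there is a $4$-class with sizes $n/3$, $n/6$, $n/6$, $n/3$ and minimum bias $1/(10n)$ for which $\tau(1/4)\ge\frac12e^{n/30}$.
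\end{theorem}

\begin{proof}
Let $n=6N$ and $b=1/(60N)$. Put the pairs of classes $(1,2)$, $(2,3)$ and $(3,4)$ in order with probability $1$. Give the pairs $(1,3)$, $(1,4)$ and $(2,4)$ the ratio $e^b$. Under $\mu$ the word is then sorted.

Let $X$ be the set of words in which all $1$'s precede all $2$'s, all $3$'s precede all $4$'s, and all $3$'s precede all $2$'s. Then $\mu(X)=0$. The chain can leave $X$ only from the subset $\partial X$ where a $3$ is next to a $2$. If we reject the moves that leave $X$, the chain is reversible for the law $\nu$ on $X$ with weights $e^{-bI}$. Here $I\le8N^2$ counts the inversions of the types $(1,3)$, $(1,4)$ and $(2,4)$.

A word in $\partial X$ is an arrangement of all the $1$'s and $3$'s, followed by an arrangement of all the $2$'s and $4$'s. So $|\partial X|\le\binom{3N}N^2\le(729/16)^N$. On the other hand, $X$ contains every word made of three consecutive blocks that hold $N$ copies of each letter in $\{1,3\}$, in $\{1,4\}$ and in $\{2,4\}$, respectively. So $|X|\ge\binom{2N}N^3\ge64^N/(2N+1)^3$. For large $N$ this gives
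\[
\nu(\partial X)\le(2N+1)^3\,(729/1024)^N\,e^{2N/15}\le e^{-N/5}.
\]
Started from $\nu$, the word leaves $X$ within $t$ steps with probability at most $te^{-N/5}$. Hence $d(t)\ge1/2$ for $t\le\frac12e^{N/5}$.
\end{proof}

By continuity, the theorem remains true if the probabilities $1$ are replaced by numbers close enough to $1$. With the same class sizes and minimum bias at least $(\ln n)^{C_0+1}/n$, Corollary~\ref{cor} gives mixing time $n^3\ln n/(9\pi^2)+O(n^3)$ for every choice of the probabilities.

\begin{thebibliography}{99}

\bibitem{BBHM}
I.~Benjamini, N.~Berger, C.~Hoffman, and E.~Mossel.
Mixing times of the biased card shuffling and the asymmetric exclusion process.
{\em Trans. Amer. Math. Soc.}, 357:3013--3029, 2005.

\bibitem{bmrs}
P.~Bhakta, S.~Miracle, D.~Randall, and A.~P. Streib.
Mixing times of Markov chains for self-organizing lists and biased permutations.
{\em Random Structures \& Algorithms}, 61:638--665, 2022.

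\bibitem{BD}
R.~Bubley and M.~Dyer.
Path coupling: a technique for proving rapid mixing in Markov chains.
In {\em FOCS '97}, pages 223--231, 1997.

\bibitem{defant}
C.~Defant.
Cutoff for the adjacent transposition shuffle on a cycle.
arXiv:2609.40076, 2026.

\bibitem{fill}
J.~Fill.
An interesting spectral gap problem.
Manuscript, 2003.

\bibitem{freedman}
D.~Freedman.
On tail probabilities for martingales.
{\em Ann. Probab.}, 3:100--118, 1975.

\bibitem{GLV}
R.~Gheissari, H.~Lee, and E.~Vigoda.
Mixing of general biased adjacent transposition chains.
arXiv:2511.02725, 2025.

\bibitem{GZ}
G.~Greaves and H.~Zhu.
Spectral gap of biased adjacent-transposition chains.
arXiv:2603.26303, 2026.

\bibitem{GPR}
S.~Greenberg, A.~Pascoe, and D.~Randall.
Sampling biased lattice configurations using exponential metrics.
In {\em SODA '09}, 2009.

\bibitem{HW}
S.~Haddadan and P.~Winkler.
Mixing of permutations by biased transposition.
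In {\em STACS '17}, pages 41:1--41:13, 2017.

\bibitem{hoeffding51}
W.~Hoeffding.
A combinatorial central limit theorem.
{\em Ann. Math. Statist.}, 22:558--566, 1951.

\bibitem{hoeffding63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{KM}
S.~Karlin and J.~McGregor.
Coincidence probabilities.
{\em Pacific J. Math.}, 9:1141--1164, 1959.

\bibitem{LL}
C.~Labb\'e and H.~Lacoin.
Cutoff phenomenon for the asymmetric simple exclusion process and the biased card shuffling.
{\em Ann. Probab.}, 47:1541--1586, 2019.

\bibitem{lacoin}
H.~Lacoin.
Mixing time and cutoff for the adjacent transposition shuffle and the simple exclusion.
{\em Ann. Probab.}, 44:1426--1487, 2016.

\bibitem{lacoinprofile}
H.~Lacoin.
The cutoff profile for the simple exclusion process on the circle.
{\em Ann. Probab.}, 44:3399--3430, 2016.

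\bibitem{liggett}
T.~M. Liggett.
{\em Interacting Particle Systems}.
Springer, 1985.

\bibitem{MS}
S.~Miracle and A.~P. Streib.
Rapid mixing of $k$-class biased permutations.
arXiv:1708.05078, 2017.

\bibitem{MSS}
S.~Miracle, A.~P. Streib, and N.~Streib.
Iterated decomposition of biased permutations via new bounds on the spectral gap of Markov chains.
{\em Theory of Computing}, 21(3):1--41, 2025.

\bibitem{morris}
B.~Morris.
Improved mixing time bounds for the Thorp shuffle and $L$-reversal chain.
{\em Ann. Probab.}, 37:453--477, 2009.

\bibitem{NOOT}
A.~Nedi\'c, A.~Olshevsky, A.~Ozdaglar, and J.~N. Tsitsiklis.
On distributed averaging algorithms and quantization effects.
{\em IEEE Trans. Automat. Control}, 54:2506--2517, 2009.

\bibitem{wilson}
D.~B. Wilson.
Mixing times of lozenge tiling and card shuffling Markov chains.
{\em Ann. Appl. Probab.}, 14:274--325, 2004.

\end{thebibliography}

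\appendix
\section{Appendix}

\subsection{Products of Averaging Matrices}

Here we prove Lemma~\ref{average}. Transposing $K$ reverses the sequence of updates, so statements about rows also apply to columns.

(a) A vector is unimodal exactly when it is a nondecreasing sequence followed by a nonincreasing one. The peak may be assigned to either part, so the split can be chosen with coordinates $i$ and $i+1$ in the same part. Averaging them keeps that part monotone. Each row of $K$ is obtained from a unit vector by such averages.

(b) We use an argument of Nedi\'c et al.~\cite{NOOT}, followed by a Nash inequality. Let $v$ be a vector at the start of a sweep, with sorted entries $v_{(1)}\ge\dots\ge v_{(h)}$, and put $\mathcal E=\sum_j(v_{(j)}-v_{(j+1)})^2$. Let $V_j$ be the set of coordinates holding the first $j$ sorted entries. Until the first update that joins $V_j$ to its complement, the entries in $V_j$ stay at least $v_{(j)}$ and the others stay at most $v_{(j+1)}$. So the two entries averaged at that update enclose the interval $[v_{(j+1)},v_{(j)}]$. These intervals have disjoint interiors, and averaging two entries that differ by $\delta$ lowers $\|v\|_2^2$ by $\delta^2/2$. The sweep therefore lowers $\|v\|_2^2$ by at least $\mathcal E/2$.

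Suppose that $v$ is a probability vector with $Q=\|v\|_2^2\ge2/h$, and let $j=\lceil2/Q\rceil\le h$. Then $v_{(1)}\ge Q$ and $v_{(j)}\le1/j\le Q/2$. So $\mathcal E\ge(Q/2)^2/(j-1)\ge Q^3/8$, and the sweep raises $Q^{-2}$ by at least $1/8$. After $s$ sweeps, $Q\le\max(2/h,\sqrt{8/s})$. Write $K=K'K''$ with $s$ sweeps in each factor. Cauchy--Schwarz, applied to a row of $K'$ and a column of $K''$, gives the first bound.

If instead the entries of $v$ add up to $0$, then $\|v\|_2^2\le h(v_{(1)}-v_{(h)})^2\le h^2\mathcal E$. Each sweep thus multiplies $\|v\|_2^2$ by at most $1-1/(2h^2)$. Taking $v$ to be a unit vector minus the uniform vector gives the second bound.

(c) Once the two elements have met, their ranks are exchangeable, which gives the upper bound. For the lower bound we use the reflection argument of Karlin and McGregor~\cite{KM}. Let $i<j$, and run two independent walkers from $i$ and $j$ through the updates. Until an update involves both, they move as the two elements do and keep their order. Afterwards they are exchangeable. Hence
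\[
G=\sum_{x,y}\sgn(y-x)K(i,x)K(j,y)=\sum_{x,y}\sgn(y-x)\big(K(i,x)-K(j,x)\big)K(j,y),
\]
and the right side is at most $\|K(i,\cdot)-K(j,\cdot)\|_1$.\qed

\subsection{Bounded Classes Are Swept Often}

Here we prove Lemma~\ref{small}. Fix a bond of $C_a$. By Lemma~\ref{separate} we may assume that $W_{a-1}$ and $W_a$ are at most $\exp(\ln^{3/2}n)$ at the start of each trial below. Since $b\ge b_0$, inequality~\eqref{eq:drift} shows that after $O(\ln^{3/2}n)$ rounds we have $W_{a-1}+W_a=O(1)$ with probability at least $1/2$.

Form a word in three letters by recording whether each element lies below $C_a$, in $C_a$, or above $C_a$. The number of inversions between elements at most $n_a$ and elements greater than $n_a$ is $\frac12\sum_x(g_a(x)-|x-n_a|)\le W_a/(z^2-1)$, and likewise for $a-1$. So on the event above, the three-letter word has at most $B=O(1)$ inversions. Such a word has at most $3B+2$ adjacent pairs of unequal letters.

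Call a step \emph{relevant} if it picks one of these pairs, or if the three-letter word is sorted and the step picks the two elements at our bond. Other steps leave the three-letter word unchanged. While there are at most $B$ inversions, a relevant step removes an inversion or updates our bond with probability at least $1/(6B+6)$. Each round contains a relevant step with probability at least $1-1/e$. So with probability $\Omega(1)$ the bond is updated within $B+1$ further rounds.

Any $R$ consecutive rounds contain $\Omega(\ln^{3/2}n)$ such trials, and each succeeds with probability $\Omega(1)$ given the past. A union bound over bonds and starting times completes the proof.\qed

\end{document}
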